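\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\db}{D^b}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{kor}[prop]{Corollary}
\newtheorem{thrm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{bem}[prop]{Remark}

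\title[Cubic Forms and the Hilbert Scheme of Three Points]{Binary Cubic Forms and Nikolov's Semi-orthogonal Sequence for the Hilbert Scheme of Three Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d \geq 5$ over an algebraically closed field of characteristic zero. Nikolov constructed $\binom{d-3}{2}$ semi-orthogonal copies of $\db(X)$ in $\db(X^{[3]})$, supported on the locus $\GG$ of planar subschemes. This paper gives a short proof of his theorem. The locus $\GG$ is identified with the zero scheme of the binary cubic form $w \mapsto w \wedge w^2$ of the universal family, which yields its normal bundle and a Koszul resolution at once. All required vanishings then follow from one estimate for weights of $\GL_2$. The proof also covers quasi-projective $X$ and generalized Kummer varieties.
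\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ and let $X^{[n]}$ be its Hilbert scheme of $n$ points. For complex surfaces, $\db(X^{[n]})$ is equivalent to the $S_n$-equivariant derived category of $X^n$ by \cite{bkr} and \cite{haiman}. In higher dimensions further components appear: for $n=2$, Krug, Ploog and Sosna \cite[Thm.\ 4.1(ii)]{kps} found $d-2$ additional copies of $\db(X)$. For $n=3$, Nikolov \cite{nikolov} conjectured a decomposition containing $\binom{d}{2}-1$ such copies, and he constructed a semi-orthogonal sequence of $\binom{d-3}{2}$ copies.

His construction uses the \emph{planar} subschemes of $X$, meaning those isomorphic to $\spec k[x,y]/(x,y)^2$. They are parametrized by the Grassmannian bundle $\GG = \GG(2,\Omega_X)$ of rank two quotients of $\Omega_X$, so there is a roof
\[
X \overset{p}{\longleftarrow} \GG \overset{\iota}{\longrightarrow} X^{[3]}.
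\]
Let $\cQ$ be the tautological quotient bundle on $\GG$. Each pair $\alpha = (\alpha_1,\alpha_2)$ of integers with $\alpha_1 \geq \alpha_2$ defines a Fourier--Mukai transform
\begin{equation} \label{defphi}
\Phi_{\alpha} = \iota_{\ast}\bigl(\Sigma^{\alpha}\cQ^{\vee} \otimes p^{\ast}(-)\bigr): \db(X) \longrightarrow \db(X^{[3]}),
\end{equation}
where $\Sigma^{\alpha}\cQ^{\vee} = S^{\alpha_1-\alpha_2}\cQ^{\vee} \otimes (\det \cQ^{\vee})^{\otimes \alpha_2}$. The purpose of this paper is to reprove Nikolov's results on these functors by simpler means.

\subsection*{Structure of the paper}

The two main statements are the following. For projective $X$, they contain \cite[Thms.\ 1.1, 1.2 and 4.6]{nikolov}. The extension to quasi-projective $X$, anticipated in \cite[Rem.\ 4.5]{nikolov}, takes no extra work. Write $|\alpha| = \alpha_1+\alpha_2$.

\begin{thrm}[Thm.\ \ref{ff} below] \label{introff}
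Let $X$ be a smooth quasi-projective variety of dimension $d \geq 5$ over an algebraically closed field of characteristic zero. Then $\Phi_{\alpha}$ is fully faithful whenever $\alpha_1-\alpha_2 \leq d-5$.
\end{thrm}

\begin{thrm}[Thm.\ \ref{so} below] \label{introso}
In the same setting, $\homo(\image \Phi_{\beta},\image \Phi_{\alpha}) = 0$ whenever $\alpha \neq \beta$, $|\alpha| \geq |\beta|$ and $\alpha_1-\beta_2 \leq d-5$. The images of the $\Phi_{\alpha}$ with $3 \leq \alpha_2 \leq \alpha_1 \leq d-2$, listed in any order in which $|\alpha|$ is non-increasing, form a semi-orthogonal sequence of $\binom{d-3}{2}$ copies of $\db(X)$ in $\db(X^{[3]})$.
\end{thrm}

The plan of the proof is taken from \cite{nikolov}: first find the normal bundle $\cN$ of $\iota$, then show that certain twists of its exterior powers have no cohomology on the fibres of $p$. Both steps are carried out differently here.

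The first step is the main work in \cite{nikolov}. There, $\Omega_{X^{[3]}}|_{\GG}$ is written as a relative $\mathcal{E}xt$ sheaf by a theorem of Lehn, analysed through Grothendieck--Verdier duality, and compared with $\Omega_{\GG}$ by a series of compatibility checks. In Section \ref{sectionplanar}, this is replaced by equations for $\GG$.

\begin{thrm}[Thm.\ \ref{zeroscheme} \& Cor.\ \ref{normal} below] \label{intronormal}
Let $d \geq 2$ and let the characteristic be arbitrary. Then $\GG \subseteq X^{[3]}$ is the zero scheme of a regular section of a vector bundle of rank four, and $\cN \cong S^3\cQ^{\vee} \otimes \det \cQ$.
\end{thrm}

This recovers \cite[Thm.\ 1.3]{nikolov}, where the formula for $\cN$ is obtained for $d \geq 3$ in characteristic zero. For the second step, \cite{nikolov} treats the four exterior powers of $\cN$ one by one, using Pieri's rule, plethysm and the Borel--Weil--Bott theorem. In Section \ref{sectionphi}, a single bound on weights handles all of them, and no tensor product has to be decomposed explicitly. The outside input is the smoothness of $X^{[3]}$, Koszul resolutions, the cohomology of projective space and the classification of representations of $\GL_2$. No result of \cite{nikolov} is used.

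In Section \ref{sectionkummer}, restricting the equations of $\GG$ gives \cite[Thm.\ 1.4]{nikolov} as well.

\begin{thrm}[Prop.\ \ref{kummer} below]
If $A$ is an abelian variety of dimension $d \geq 5$ in characteristic zero, then the generalized Kummer variety $K_3(A) \subseteq A^{[3]}$ carries an exceptional sequence of length $\binom{d-3}{2} \cdot 3^{2d}$.
\end{thrm}

The section in Theorem \ref{intronormal} is classical. It is the binary cubic form attached to an algebra of rank three by Delone and Faddeev \cite{df}, by Miranda \cite{miranda} for triple covers, and by Deligne and Poonen \cite[Prop.\ 5.1]{poonen} over any base; see the survey in \cite[Sect.\ 2]{wood}. Binary cubics have also appeared before as normal directions to the planar locus. As Nikolov points out, \cite[Rem.\ 2.5.10 \& Prop.\ 2.5.11]{goettsche} determines $\cN$ over $\mathbb{C}$ up to a line bundle, and Di Lorenzo, Fulghesu and Vistoli \cite[Sect.\ 6]{dfv} describe the normal directions by cubic forms for $X = \mathbb{P}^2$. The contribution of the present paper is the use of the cubic form as a global equation for $\GG$, together with the weight estimate.

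\subsection*{Notations and conventions}

The field $k$ is algebraically closed, and of characteristic zero in Sections \ref{sectionphi} and \ref{sectionkummer}. The variety $X$ is smooth, connected and quasi-projective of dimension $d \geq 2$. Bounded derived categories of coherent sheaves are written $\db(-)$, and $\ext^{\ast}$ denotes the graded space of morphisms in them. The symbol $S^n\cE^{\vee}$ means $S^n(\cE^{\vee})$, the bundle of forms of degree $n$ on $\cE$. Statement numbers in \cite{nikolov} refer to the arXiv version.

\section{Preliminaries}

\subsection{Functors along zero schemes} \label{subsectioncriterion}

A sequence $(\mathbf{D}_1,\ldots,\mathbf{D}_n)$ of full triangulated subcategories is \emph{semi-orthogonal} if $\homo(\mathbf{D}_j,\mathbf{D}_i) = 0$ for $i<j$.

Let $B \overset{p}{\longleftarrow} G \overset{\iota}{\longrightarrow} Y$ be a roof of smooth quasi-projective $k$-schemes of pure dimensions, with $p$ smooth, projective and surjective. Suppose that $\iota$ is the inclusion of the zero scheme of a section of a vector bundle $\cV$ on $Y$, and that the codimension of $G$ equals the rank of $\cV$. Since $Y$ is Cohen--Macaulay, the section is regular. Hence the Koszul complex $\wedge^{\bullet}\cV^{\vee}$ resolves $\iota_{\ast}\cO_G$, and the normal bundle of $G$ is
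\begin{equation} \label{regular}
\cN \cong \iota^{\ast}\cV,
\end{equation}
see \cite[Thm.\ II.8.21A \& Prop.\ III.7.10A]{hartshorne}.

For a vector bundle $\cE$ on $G$, put $\Phi_{\cE} = \iota_{\ast}(\cE \otimes p^{\ast}(-))$. Criteria like the next one are familiar from blow-ups and flips (\cite{orlov}, \cite{bo}, \cite[Prop.\ 3]{bfr}), and \cite[Prop.\ 2.7]{nikolov} is a fibrewise version. The proof given here tests on vector bundles, so it needs neither the Bondal--Orlov criterion nor projectivity of $B$ and $Y$.

\begin{prop} \label{criterion}
Let $\cE,\cE'$ be vector bundles on $G$ and put
\[
R_q = Rp_{\ast}(\wedge^q\cN \otimes \cE^{\vee} \otimes \cE').
\]
Assume that $R_q = 0$ for all $q>0$.
\begin{enumerate}
\item If $\cE = \cE'$ and $R_0 \cong \cO_B$, then $\Phi_{\cE}$ is fully faithful.
\item If $R_0 = 0$, then $\homo(\image \Phi_{\cE},\image \Phi_{\cE'}) = 0$.
\end{enumerate}
\end{prop}

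\begin{proof}
Every object of $\db(B)$ is isomorphic to a bounded complex of vector bundles. By the five lemma, it suffices to check both claims on graded morphisms between vector bundles $\cF,\cF'$ on $B$. Put $\cP = \cE \otimes p^{\ast}\cF$ and $\cP' = \cE' \otimes p^{\ast}\cF'$. Adjunction and the projection formula give
\begin{equation} \label{projection}
\ext^{\ast}_G(\cP \otimes \wedge^q\cN^{\vee},\cP') \cong \ext^{\ast}_B(\cF,\cF' \otimes R_q).
\end{equation}
The complex $\iota_{\ast}\cP \otimes \wedge^{\bullet}\cV^{\vee}$ represents $\iota_{\ast}L\iota^{\ast}\iota_{\ast}\cP$, and its differentials are zero because the section vanishes on $G$. Therefore
\[
\mathcal{H}^{-q}(L\iota^{\ast}\iota_{\ast}\cP) \cong \cP \otimes \wedge^q\cN^{\vee}.
\]
The counit $L\iota^{\ast}\iota_{\ast}\cP \rightarrow \cP$ is an isomorphism on $\mathcal{H}^0$. Its cone $C$ is thus a finite iterated extension of shifts of the sheaves $\cP \otimes \wedge^q\cN^{\vee}$ with $q>0$, and $\ext^{\ast}_G(C,\cP') = 0$ by (\ref{projection}). It follows that
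\[
\iota_{\ast}: \ext^{\ast}_G(\cP,\cP') \longrightarrow \ext^{\ast}_G(L\iota^{\ast}\iota_{\ast}\cP,\cP') = \ext^{\ast}_Y(\iota_{\ast}\cP,\iota_{\ast}\cP')
\]
is bijective.

Now use (\ref{projection}) with $q=0$. In case (2), it gives $\ext^{\ast}_G(\cP,\cP') = 0$. In case (1), it identifies the natural map $\ext^{\ast}_B(\cF,\cF') \rightarrow \ext^{\ast}_G(\cP,\cP')$ with the map induced by $\cO_B \rightarrow R_0$, $1 \mapsto \id_{\cE}$. As $\id_{\cE}$ is non-zero on every fibre of $p$, it generates the line bundle $R_0$, so this map is bijective too.
\end{proof}

\subsection{Cubic algebras and the Hilbert scheme} \label{subsectioncubic}

A \emph{cubic algebra} on a scheme $T$ is a commutative $\cO_T$-algebra $\cA$ which is locally free of rank three. A $T$-point of $X^{[3]}$ is a closed subscheme of $T \times X$ which, as a $T$-scheme, is the spectrum of a cubic algebra. The only further fact needed about $X^{[3]}$ is the classical one that it is a smooth quasi-projective variety of dimension $3d$ \cite[Sect.\ 7.2]{fga}.

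Let $\cA$ be a cubic algebra. Its unit vanishes nowhere, so $\overline{\cA} = \cA/\cO_T$ is locally free of rank two. Write $\overline{w}$ for the class of a local section $w$ of $\cA$. Since $(w+c)^2 \equiv w^2+2cw$ modulo $\cO_T$ for $c \in \cO_T$, the element
\[
s_{\cA}(\overline{w}) = \overline{w} \wedge \overline{w^2} \in \det \overline{\cA}
\]
depends only on $\overline{w}$. This rule makes sense after every base change, and it is a homogeneous cubic polynomial in the coordinates of $\overline{w}$. So it defines a section
\[
s_{\cA} \in H^0\bigl(T, S^3\overline{\cA}^{\vee} \otimes \det \overline{\cA}\bigr)
\]
whose formation commutes with base change. The next lemma is the case of the zero form in the correspondence between cubic algebras and binary cubic forms. Its proof uses the usual normalized bases, cf.\ \cite[Sect.\ 2]{wood}.

\begin{lemma} \label{squarezero}
The section $s_{\cA}$ is zero if and only if $\cA = \cO_T \oplus \cM$ for a submodule $\cM$ with $\cM^2 = 0$. Such a submodule is unique.
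\end{lemma}

\begin{proof}
If $\cM$ exists, then $s_{\cA} = 0$, as one sees by taking $w$ in $\cM$.

Work locally and fix a basis of $\overline{\cA}$. For lifts $u,v$ of this basis and $b,c \in \cO_T$, one has $(u+b)(v+c) \equiv uv+cu+bv$ modulo $\cO_T$. Hence there is exactly one choice of lifts with $uv \in \cO_T$; make this choice. Any $\cM$ as in the statement must be spanned by these $u,v$. This proves uniqueness, and consequently existence can be checked locally. In coordinates,
\begin{equation} \label{expansion}
\begin{split}
s_{\cA}(x\overline{u}+y\overline{v}) &= (x\overline{u}+y\overline{v}) \wedge \bigl(x^2\,\overline{u^2}+y^2\,\overline{v^2}\bigr) \\
&= x^3\,\overline{u} \wedge \overline{u^2} + x^2y\,\overline{v} \wedge \overline{u^2} + xy^2\,\overline{u} \wedge \overline{v^2} + y^3\,\overline{v} \wedge \overline{v^2}.
\end{split}
\end{equation}
If all four coefficients vanish, then $\overline{u^2} = \overline{v^2} = 0$, so $u^2$, $uv$ and $v^2$ lie in $\cO_T$. The identities $(u^2)v = (uv)u$ and $(v^2)u = (uv)v$ are then $\cO_T$-linear relations between the independent sections $u,v$. Thus $u^2 = uv = v^2 = 0$, and $\cM = \cO_T u \oplus \cO_T v$ is as required.
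\end{proof}

\section{The planar locus in \texorpdfstring{$X^{[3]}$}{X[3]}} \label{sectionplanar}

\subsection{Description as a zero scheme}

Let $\cA$ now be the cubic algebra of the universal family on $X^{[3]}$. Then $s = s_{\cA}$ is a section of the rank four bundle
\[
\cV = S^3\overline{\cA}^{\vee} \otimes \det \overline{\cA}.
\]

\begin{thrm}[Thm.\ \ref{intronormal}] \label{zeroscheme}
There is an isomorphism $\iota$ from $\GG = \GG(2,\Omega_X)$ onto the zero scheme $V(s) \subseteq X^{[3]}$ such that $\iota^{\ast}\overline{\cA} \cong \cQ$. It sends a $k$-point $\varphi: \mathfrak{m}_P/\mathfrak{m}_P^2 \twoheadrightarrow Q$ to the planar subscheme at $P$ whose ideal is the preimage of $\ker \varphi$ in $\mathfrak{m}_P$.
\end{thrm}

\begin{proof}
The two functors of points are compared. By Lemma \ref{squarezero}, the $T$-points of $V(s)$ are the closed subschemes of $T \times X$ which are $T$-isomorphic to
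\[
T[\cM] = \spec_T(\cO_T \oplus \cM), \quad \cM^2 = 0,
\]
for some vector bundle $\cM$ of rank two on $T$. By the uniqueness in that lemma, every $T$-isomorphism $T[\cM] \cong T[\cM']$ comes from an isomorphism $\cM' \cong \cM$. So the $T$-points of $V(s)$ are the isomorphism classes of pairs $(\cM,g)$, where $g: T[\cM] \rightarrow X$ is a $k$-morphism for which $T[\cM] \rightarrow T \times X$ is a closed embedding.

A morphism $g: T[\cM] \rightarrow X$ consists of a morphism $f: T \rightarrow X$ and a $k$-derivation $f^{-1}\cO_X \rightarrow \cM$. Equivalently, it consists of $f$ and an $\cO_T$-linear map $\varphi: f^{\ast}\Omega_X \rightarrow \cM$, via
\begin{equation} \label{derivation}
g^{\sharp}(h) = f^{\sharp}(h) + \varphi(dh).
\end{equation}
The morphism $T[\cM] \rightarrow T \times X$ is finite because $X$ is separated. It is therefore a closed embedding if and only if, locally on $T$, the functions (\ref{derivation}) span $\cO_T \oplus \cM$ over $\cO_T$. Their span contains $1$, so it equals $\cO_T \oplus \image \varphi$. The condition is thus that $\varphi$ be surjective.

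Altogether, a $T$-point of $V(s)$ is a morphism $f: T \rightarrow X$ together with a locally free quotient $\cM$ of $f^{\ast}\Omega_X$ of rank two. This is a $T$-point of $\GG$, and the identification is natural in $T$. Under it, $\overline{\cA}$ pulls back to $(\cO_T \oplus \cM)/\cO_T = \cM$, so $\iota^{\ast}\overline{\cA} \cong \cQ$. The last claim is (\ref{derivation}) for $T = \spec k$.
\end{proof}

A morphism of varieties is determined by its values on $k$-points. Hence $\iota$ agrees with the embedding that is constructed in \cite[Sect.\ 3.1]{nikolov} following Krug and Rennemo \cite{kr}, and the functors (\ref{defphi}) are those of \cite{nikolov}.

\subsection{The normal bundle}

\begin{kor} \label{normal}
The section $s$ is regular, and the normal bundle of $\GG$ in $X^{[3]}$ is $\cN \cong S^3\cQ^{\vee} \otimes \det \cQ$.
\end{kor}

\begin{proof}
The variety $\GG$ is smooth of dimension $d+2(d-2) = 3d-4$. Its codimension is therefore the rank of $\cV$, and (\ref{regular}) applies.
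\end{proof}

\begin{bem}
The exact sequence of \cite[Thm.\ 1.3]{nikolov} is not needed below, but it follows directly. Tensoring the Koszul sequence
\[
0 \longrightarrow \det \cQ^{\vee} \otimes \cQ^{\vee} \longrightarrow \cQ^{\vee} \otimes S^2\cQ^{\vee} \longrightarrow S^3\cQ^{\vee} \longrightarrow 0
\]
with $\det \cQ$ gives
\[
0 \longrightarrow \cQ^{\vee} \longrightarrow \cQ \otimes S^2\cQ^{\vee} \longrightarrow \cN \longrightarrow 0.
\]
If $\chara k \neq 3$, then $F \mapsto \frac{1}{3}dF$ is a splitting by Euler's formula.

There is also such a sequence with middle term $\mathcal{H}om(S^2\cQ,\cQ)$, which makes a difference only in characteristic two. A linear form $\ell$ is sent to the product $ww' \mapsto \ell(w)w'+\ell(w')w$, and a product $m$ to the cubic form $w \mapsto w \wedge m(w^2)$. The composition is zero. In a local basis $u,v$, the first map identifies $\cQ^{\vee}$ with a complement of $\{m : m(uv) = 0\}$, and this subbundle maps isomorphically onto $\cN$ by the expansion (\ref{expansion}).
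\end{bem}

\section{The functors \texorpdfstring{$\Phi_{\alpha}$}{Phi alpha}} \label{sectionphi}

From here on, $\chara k = 0$. Let $U = k^2$ be the standard representation of $\GL_2$. Every finite-dimensional rational representation of $\GL_2$ is a direct sum of the pairwise non-isomorphic irreducible representations
\[
\Sigma^{a,b}U = S^{a-b}U \otimes (\det U)^{\otimes b}, \quad a \geq b.
\]
The weights of $\Sigma^{a,b}U$ are $(a,b),(a-1,b+1),\ldots,(b,a)$. The frame bundle of $\cQ^{\vee}$ associates to each representation $W$ a vector bundle $\cW$ on $\GG$. This construction sends $U$ to $\cQ^{\vee}$ and respects sums, duals, tensor products, and symmetric and exterior powers.

\subsection{A weight estimate}

The first lemma is a special case of Bott's theorem, as used by Kapranov \cite{kapranov}. In rank two it reduces to the cohomology of projective space by a standard argument.

\begin{lemma} \label{weights}
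Suppose that every weight $(a,b)$ of $W$ satisfies $a+b \geq 0$ and $a \leq d-2$. Then $Rp_{\ast}\cW \cong W^{\GL_2} \otimes_k \cO_X$.
\end{lemma}

\begin{proof}
One may assume $W = \Sigma^{a,b}U$. As $a \geq b$ and $a+b \geq 0$, either $a=b=0$ or $1 \leq a \leq d-2$. It has to be shown that $Rp_{\ast}\cW$ is $\cO_X$ in the first case and zero in the second.

Let $\mathbb{F} \rightarrow X$ be the bundle of flags $\cL_1 \subset \cQ^{\vee} \subseteq T_X$ of ranks one and two, and put $\cL_2 = \cQ^{\vee}/\cL_1$. There are two projections over $X$,
\[
\GG \overset{f}{\longleftarrow} \mathbb{F} \overset{g}{\longrightarrow} \GG(1,\Omega_X).
\]
The map $f$ is the $\mathbb{P}^1$-bundle of rank one quotients of $\cQ^{\vee}$, with $\cL_2 = \cO_f(1)$ and $\cL_1 \otimes \cL_2 = f^{\ast}\det \cQ^{\vee}$. Hence $\cW \cong Rf_{\ast}\cL$ for $\cL = \cL_2^{\otimes a} \otimes \cL_1^{\otimes b}$, and $Rp_{\ast}\cW$ is the derived pushforward of $\cL$ to $X$.

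The map $g$ is the $\mathbb{P}^{d-2}$-bundle of lines $\cL_2$ in $T_X/\cL_1$, so $\cL$ restricts to $\cO(-a)$ on its fibres. For $1 \leq a \leq d-2$, this gives $Rg_{\ast}\cL = 0$. For $a=b=0$, the pushforward of $\cL = \cO_{\mathbb{F}}$ is $\cO_X$, because $\mathbb{F} \rightarrow X$ is a tower of projective bundles.
\end{proof}

\begin{lemma} \label{vanishing}
Suppose that $|\alpha| \geq |\beta|$ and $\alpha_1-\beta_2 \leq d-5$. Then for $q \geq 0$,
\[
Rp_{\ast}\bigl(\wedge^q\cN \otimes (\Sigma^{\beta}\cQ^{\vee})^{\vee} \otimes \Sigma^{\alpha}\cQ^{\vee}\bigr) \cong
\begin{cases}
\cO_X & \text{if } q = 0 \text{ and } \alpha = \beta, \\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By Corollary \ref{normal}, the bundle in question is associated to
\[
W = \wedge^qN \otimes (\Sigma^{\beta}U)^{\vee} \otimes \Sigma^{\alpha}U, \quad \text{where } N = S^3U \otimes (\det U)^{-1}.
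\]
The weights of $N$ are
\[
(2,-1), \quad (1,0), \quad (0,1), \quad (-1,2).
\]
A weight of $\wedge^qN$ is a sum of $q$ distinct members of this list. Its entries add up to $q$, and its first entry is at most $2+1 = 3$. The first entries of the weights of $\Sigma^{\alpha}U$ and $(\Sigma^{\beta}U)^{\vee}$ are at most $\alpha_1$ and $-\beta_2$, respectively. So every weight $(a,b)$ of $W$ satisfies
\[
a+b = q+|\alpha|-|\beta| \geq 0 \quad \text{and} \quad a \leq 3+\alpha_1-\beta_2 \leq d-2.
\]
By Lemma \ref{weights}, only $W^{\GL_2}$ remains to be found. If $q>0$, then $(0,0)$ is not a weight of $W$, so there are no invariants. If $q=0$, Schur's lemma shows that the invariants are $k$ for $\alpha = \beta$ and zero otherwise.
\end{proof}

\subsection{Full faithfulness and orthogonality}

By Theorem \ref{zeroscheme} and Corollary \ref{normal}, the roof $X \leftarrow \GG \rightarrow X^{[3]}$ is of the kind considered in Section \ref{subsectioncriterion}. Let $d \geq 5$.

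\begin{thrm}[Thm.\ \ref{introff}] \label{ff}
If $\alpha_1-\alpha_2 \leq d-5$, then $\Phi_{\alpha}$ is fully faithful.
\end{thrm}

\begin{proof}
Lemma \ref{vanishing} with $\beta = \alpha$ gives the hypotheses of Proposition \ref{criterion}(1) for $\cE = \Sigma^{\alpha}\cQ^{\vee}$.
\end{proof}

\begin{thrm}[Thm.\ \ref{introso}] \label{so}
If $\alpha \neq \beta$, $|\alpha| \geq |\beta|$ and $\alpha_1-\beta_2 \leq d-5$, then $\homo(\image \Phi_{\beta},\image \Phi_{\alpha}) = 0$. In particular, let
\[
\Lambda = \{\alpha : 3 \leq \alpha_2 \leq \alpha_1 \leq d-2\}
\]
be ordered so that $|\alpha|$ is non-increasing. Then $(\image \Phi_{\alpha})_{\alpha \in \Lambda}$ is a semi-orthogonal sequence of $\binom{d-3}{2}$ copies of $\db(X)$ in $\db(X^{[3]})$.
\end{thrm}

\begin{proof}
Lemma \ref{vanishing} gives the hypotheses of Proposition \ref{criterion}(2) for $\cE = \Sigma^{\beta}\cQ^{\vee}$ and $\cE' = \Sigma^{\alpha}\cQ^{\vee}$, which proves the first claim. Any $\alpha,\beta \in \Lambda$, equal or not, satisfy $\alpha_1-\beta_2 \leq (d-2)-3$. So the sequence is semi-orthogonal, and its members are equivalent to $\db(X)$ by Theorem \ref{ff}. Finally, an element of $\Lambda$ is a choice of two out of $d-4$ integers with repetition allowed, and there are $\binom{d-3}{2}$ such choices.
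\end{proof}

\section{Application to generalized Kummer varieties} \label{sectionkummer}

Let $X = A$ be an abelian variety of dimension $d \geq 5$. Let $\sigma: A^{[3]} \rightarrow A$ be the Hilbert--Chow morphism followed by summation, and let $K_3(A) = \sigma^{-1}(0)$. The kernel $A[3]$ of multiplication by three consists of $3^{2d}$ reduced points.

\begin{prop} \label{kummer}
The sheaves $\Phi_{\alpha}(k(P))$ with $\alpha \in \Lambda$ and $P \in A[3]$ are pushforwards of sheaves on $K_3(A)$. Ordered so that $|\alpha|$ is non-increasing, the latter form an exceptional sequence of length $\binom{d-3}{2} \cdot 3^{2d}$ in $\db(K_3(A))$.
\end{prop}

\begin{proof}
Translating a subscheme by $t \in A$ adds $3t$ to its sum, so all closed fibres of $\sigma$ are isomorphic. By generic smoothness, $K_3(A)$ is smooth of pure dimension $2d$.

On $k$-points, and hence as morphisms, $\sigma \circ \iota = 3p$. By Theorem \ref{zeroscheme}, the zero scheme of $s|_{K_3(A)}$ is therefore $p^{-1}(A[3])$. It is smooth of dimension $2d-4$, so its codimension is again four. Thus Section \ref{subsectioncriterion} applies to the roof
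\[
A[3] \longleftarrow p^{-1}(A[3]) \longrightarrow K_3(A),
\]
whose normal bundle is the restriction of $\cN$. Since $p$ is flat, Lemma \ref{vanishing} remains valid after base change to $A[3]$. The proofs of Theorems \ref{ff} and \ref{so} now give a semi-orthogonal sequence of copies of $\db(A[3])$ in $\db(K_3(A))$, indexed by $\Lambda$. In the copy with index $\alpha$, the skyscraper sheaves $k(P)$ become the $3^{2d}$ mutually orthogonal exceptional objects $\Sigma^{\alpha}\cQ^{\vee}|_{p^{-1}(P)}$.
\end{proof}

\end{document}
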